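\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Blowup by friction]{Blowup by friction in Korteweg-de Vries equations with fractional dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{blowup; fractional dispersion; friction; solitary wave}
\subjclass[2020]{35B44, 35Q53, 35R11, 35C08}

\begin{document}

\begin{abstract}
We prove that friction causes finite time blowup of the amplitude in the Korteweg-de Vries equation with dispersion of order $\alpha$, for every $\alpha$ between the energy critical value $4/3$ and the mass critical value $3/2$. The friction may be arbitrarily small, barely superlinear, and confined to the highest crests. The solution is a collapsing solitary wave, and we find its rate. The result extends to higher power nonlinearities, including all supercritical generalized Benjamin-Ono equations, and to a Hamiltonian equation with a variable coefficient. The frictionless equation with constant coefficients is not settled here.
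\end{abstract}

\maketitle

\section{Introduction}

Whitham~\cite{Whitham} sought simple models of long water waves in which steepening competes with dispersion. The contest is most transparent in the \emph{fractional Korteweg-de Vries (KdV) equation}
\begin{equation}\label{E:fKdV}
\p_tu-\Lambda^{\alpha-1}\p_xu+u\p_xu=0,\qquad \Lambda=\sqrt{-\p_x^2},
\end{equation}
where $x\in\R$ and $\alpha$ measures the strength of the dispersion. The sign of the second term may be changed by replacing $u(x,t)$ with $-u(-x,t)$. Smooth solutions conserve the mass $\int u^2\,dx$ and the energy
\begin{equation}\label{def:E}
E(u)=\int\Big(\frac12(\Lambda^{(\alpha-1)/2}u)^2-\frac16u^3\Big)dx.
\end{equation}
The mass is invariant under scaling when $\alpha=3/2$, and the energy when $\alpha=4/3$.

Weak dispersion loses the contest. Hur and Tao~\cite{HT} and Hur~\cite{Hur} found bounded solutions whose slopes become infinite, for $0<\alpha<1/2$ and $0<\alpha<2/3$, respectively, and \cite{Hur} treats Whitham's own equation as well. Oh and Pasqualotto~\cite{OP} obtained such \emph{wave breaking} for all $0\leq\alpha<1$. Strong dispersion wins: Molinet, Pilod and Vento~\cite{MPV} proved global well-posedness for $13/7<\alpha<2$.

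In between, the computations of Klein and Saut~\cite{KS} indicate that the amplitude itself becomes infinite when $1<\alpha<3/2$. Hur~\cite{Hur} asked for a proof of blowup below $3/2$ and for a description of how it happens. We know of no published proof for any $\alpha>1$. For related equations, the constructions of Martel and Merle~\cite{MM}, Martel and Pilod~\cite{MP}, Koch~\cite{Koch} and Lan~\cite{Lan} work at or very near the mass critical exponent.

Here we find a mechanism which works throughout the range $4/3<\alpha<3/2$. It needs a small amount of \emph{friction}, a term which one would expect to calm the waves. We consider, more generally,
\begin{equation}\label{E:main}
\p_tu-\Lambda^{\alpha-1}\p_xu+u^{p-1}\p_xu+h(u)u=0,
\end{equation}
where $p\geq2$ is an integer and
\begin{equation}\label{A:range}
\frac{2p}{p+1}<\alpha<\min\Big(\frac{p+1}{2},3\Big),\qquad\text{so that}\quad \theta:=\frac{\alpha-1}{p-1}<\frac12.
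\end{equation}
That is, the dispersion is weaker than that of the KdV equation, and it is mass supercritical and energy subcritical. For $p=2$ the range is $4/3<\alpha<3/2$. For the Benjamin-Ono dispersion, $\alpha=2$, every $p\geq4$ is allowed.

We assume that $h\in C^\infty(\R)$ is nonnegative, that it is nondecreasing on $[0,\infty)$, and that, for some $u_*>0$,
\begin{equation}\label{A:h}
h(u)>0,\quad uh'(u)\leq(p-1)h(u),\quad |u^jh^{(j)}(u)|\leq C_jh(u)\qquad\text{for $u\geq u_*$, $j\geq1$}.
\end{equation}
Let $Q$ be the even ground state of
\[
\Lambda^{\alpha-1}Q+Q=\frac1pQ^p.
\]
When $h=0$, $Q(x-t)$ is a solitary wave of \eqref{E:main}.

\begin{theorem}[Blowup by friction]\label{thm:friction}
Under these assumptions, there exist $T\in(0,\infty]$, a solution $u\in C^\infty([0,T);H^\infty(\R))$ of \eqref{E:main}, and smooth functions $A(t)$, $X(t)$ tending to $+\infty$ as $t\to T-$, such that
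\begin{equation}\label{E:profile}
A(t)^{-1}u\big(X(t)+A(t)^{-1/\theta}\,\cdot\,,t\big)\to Q\qquad\text{in $H^k(\R)$ for every $k$}
\end{equation}
and
\begin{equation}\label{E:rate}
\frac{dA}{dt}=(1+o(1))\,\frac{2\theta}{1-2\theta}\,\frac{\int h(AQ)Q^2\,dy}{\int Q^2\,dy}\,A
\end{equation}
as $t\to T-$. In particular,
\[
\|u(\cdot,t)\|_{L^\infty}\to\infty,\qquad \|\Lambda^{(\alpha-1)/2}u(\cdot,t)\|_{L^2}\to\infty,\qquad \|u(\cdot,t)\|_{L^2}\to0.
\]
The time $T$ is finite if and only if
\begin{equation}\label{E:osgood}
\int_{u_*}^\infty\frac{du}{uh(u)}<\infty.
\end{equation}
\end{theorem}

Friction alone would give $dA/dt=-h(A)A$. By \eqref{E:rate}, the crest obeys this law with the sign reversed, up to a factor bounded above and below.

For instance, let $\nu>0$ be arbitrary. The quadratic drag $h(u)=\nu\sqrt{1+u^2}$ gives $A(t)\sim C/(T-t)$. The much weaker friction $h(u)=\nu\log^2(2+u^2)$ still gives finite time blowup. Linear damping, $h=\nu$, gives exponential growth. Moreover, $h$ may vanish on an arbitrarily large bounded interval, so that \eqref{E:main} is frictionless wherever the wave is below a prescribed height.

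The same mechanism operates without dissipation, if the coefficient of the nonlinearity passes through zero. For the KdV equation this describes an internal wave reaching a turning point; see \cite{GPT}.

\begin{theorem}[Blowup without dissipation]\label{thm:turning}
Let $4/3<\alpha<3/2$ and $m\geq1$. For some $t_0<0$, the mass conserving equation
\begin{equation}\label{E:turning}
\p_tu-\Lambda^{\alpha-1}\p_xu+|t|^mu\p_xu=0
\end{equation}
has a solution $u\in C^\infty([t_0,0);H^\infty(\R))$ such that, as $t\to0-$,
\[
\lambda(t)^{1/2}u(X(t)+\lambda(t)\,\cdot\,,t)\to Q\qquad\text{in $H^k(\R)$ for every $k$},
\]
where $X(t)\to\infty$ and $\lambda(t)\sim|t|^{2m/(3-2\alpha)}$. In particular, $\|u(\cdot,t)\|_{L^\infty}\sim Q(0)|t|^{-m/(3-2\alpha)}$.
\end{theorem}

With $a=\alpha-1$ and $m=(1-a)/a$, a direct calculation shows that
\[
\frac xt+\frac{1}{a^mt}\,u\Big(\frac xt,-\frac{1}{at^a}\Big)
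\]
solves \eqref{E:fKdV} itself for large $t$. Thus the rarefaction wave $x/t$ of \eqref{E:fKdV} has an $H^\infty$ perturbation whose amplitude grows like $t^{a/(1-2a)}$.

In the presence of friction, the predicted exponent $3/2$ is the true threshold for blowup of the energy norm.

\begin{proposition}\label{prop:sharp}
Let $p=2$ and $3/2<\alpha<3$, and let $h$ be as above and even. Every solution of \eqref{E:main} in $C^\infty([0,T);H^\infty(\R))$ is bounded in $H^{(\alpha-1)/2}(\R)$ on $[0,T)$.
\end{proposition}

We emphasize that we do not prove finite time blowup for $h=0$, so that Hur's question as posed is not answered. The scenario \eqref{E:profile} is in fact impossible for \eqref{E:fKdV}, because $E(Q)>0$ and the energy of a collapsing solitary wave tends to infinity. In Theorem~\ref{thm:friction} the friction removes mass but supplies this energy. This distinguishes our result from those in which a singularity of the undamped equation survives a weak damping, such as \cite{Darwich,AS} for Schr\"odinger equations and the computations in \cite{BDKM} for generalized KdV equations.

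The idea is simple. The solitary wave of height $AQ(0)$ has mass $A^{2-1/\theta}\|Q\|_{L^2}^2$, which decreases with $A$ because $\theta<1/2$. A solitary wave which slowly loses mass must therefore grow. As it grows, its own time scale shortens faster than that of the friction, so that the adiabatic approximation becomes ever more accurate.

Formal adiabatic laws for damped solitary waves go back to Ott and Sudan~\cite{OS}. The long and low \emph{shelf} which accompanies such a wave was studied by Knickerbocker and Newell~\cite{KN}. Holmer~\cite{Holmer} and Mu\~noz~\cite{Munoz} gave rigorous results for stable solitons in slowly varying media, and Hamouda and Majdoub~\cite{HM} recently formulated a conjecture on adiabatic solitary waves of a damped Schr\"odinger equation.

Our wave is unstable, it has algebraic tails, and it must be followed through infinitely many scales. The main step is to construct the wave and its shelf to infinite order. Lemma~\ref{lem:transport} and Lemma~\ref{lem:step} accomplish this in classes based on $L^1$, with the shelf placed ahead of the wave. We then solve backward in time, following Merle~\cite{Merle}, and control the instability by the shooting argument of C\^ote, Martel and Merle~\cite{CMM}. Approximations of high order were used for a similar purpose in \cite{DM}, and our correction of the higher energies is in the spirit of \cite{Kwon}.

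It would be interesting to replace the friction by a viscous term $\Lambda^\beta u$, for which one cannot solve backward, and to learn whether nearby solutions blow up as well. We make no claim of stability.

\section{Proof of Theorem~\ref{thm:friction}}\label{sec:friction}

Throughout, $\la\cdot,\cdot\ra$ is the inner product of $L^2(\R)$, $\la y\ra=\sqrt{1+y^2}$, and
\begin{gather*}
a=\alpha-1,\qquad \delta=\tfrac12\min(a,1),\qquad f(u)=h(u)u,\\
L=\Lambda^a,\qquad K=(L+1)^{-1},\qquad W=Q^{p-1},\qquad \cL=L+1-W.
\end{gather*}
By the usual energy method (see \cite{Kato}), \eqref{E:main} is locally well-posed in $H^3(\R)$, forward and backward in time. A solution with data in $H^\infty(\R)$ continues in $H^\infty(\R)$ as long as its $H^3$ norm is bounded.

We use the following results of Frank and Lenzmann~\cite{FL}; see also \cite{FLS}. The ground state $Q$ belongs to $H^\infty(\R)$, and $C^{-1}\la y\ra^{-1-a}\leq Q(y)\leq C\la y\ra^{-1-a}$. The operator $\cL$ has essential spectrum $[1,\infty)$, its kernel is spanned by $Q'$, and it has exactly one negative eigenvalue, which is simple. Lastly, $K$ is convolution with an integrable function which is $O(|y|^{-1-a})$ at infinity.

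\begin{lemma}\label{lem:Q}
\textup{(a)} $|(y\p_y)^j\p_y^kQ|\leq C_{j,k}Q$ for all $j,k\geq0$.

\textup{(b)} There exist $e_0>0$ and real $Y_\pm\in H^\infty(\R)$ with $yY_\pm\in L^2(\R)$ such that
\[
\p_y\cL Y_\pm=\pm e_0Y_\pm,\qquad \la\cL Y_\pm,Y_\pm\ra=0,\qquad \la\cL Y_+,Y_-\ra=1.
\]
If $\ell_0=\la\epsilon,Q'\ra$ and $\ell_\pm=\la\epsilon,\cL Y_\mp\ra$, then
\begin{equation}\label{I:coercive}
C^{-1}\|\epsilon\|_{H^{a/2}}^2\leq\la\cL\epsilon,\epsilon\ra+C(\ell_0^2+\ell_+^2+\ell_-^2)\qquad\text{for all $\epsilon\in H^{a/2}(\R)$}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:lemmas}.

\subsection*{Rescaled variables}
We use the logarithm of the scale as the independent variable. Let $\lambda=e^{-\sigma}$, where $\sigma$ is large. Given a positive function $b(\sigma)$, define $t(\sigma)$ and $X(\sigma)$, up to constants, by
\begin{equation}\label{def:tX}
\frac{dt}{d\sigma}=\frac{\lambda^{1+a}}{b},\qquad \frac{dX}{d\sigma}=\frac{\lambda}{b}.
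\end{equation}
Let $y=(x-X)/\lambda$ and $v=Q(y)+R(y,\sigma)$. Then $\lambda^{-\theta}v$ solves \eqref{E:main} if and only if
\begin{equation}\label{def:error}
\cE(b,R):=b(\cD+\theta)v-\p_y\Big((L+1)v-\frac1pv^p\Big)+G(v)
\end{equation}
vanishes, where
\[
\cD=\p_\sigma+y\p_y\qquad\text{and}\qquad G(v)=\lambda^{1+a}h(\lambda^{-\theta}v)v.
\]
Since $\la(\cD+\theta)Q,Q\ra=-(\frac12-\theta)\|Q\|_{L^2}^2$, the choice
\begin{equation}\label{def:eta}
\eta(\sigma)=\frac{\lambda^{1+a}}{(\frac12-\theta)\|Q\|_{L^2}^2}\int h(\lambda^{-\theta}Q)Q^2\,dy
\end{equation}
makes $\la\cE(\eta,0),Q\ra=0$. This is the adiabatic law.

By \eqref{A:h}, $h(2u)\leq2^{p-1}h(u)$ for $u\geq u_*$. Hence $\eta$ is comparable to $\lambda^{1+a}h(\lambda^{-\theta})$, and
\begin{equation}\label{I:eta}
C^{-1}\lambda^{1+a}\leq\eta\leq C\lambda.
\end{equation}
Differentiating \eqref{def:eta}, we find that each derivative of $\eta$ is $O(\eta)$, and that
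\[
\gamma:=-\frac{\eta'}{\eta}=1+a-\theta\,\frac{\int \lambda^{-\theta}Q\,h'(\lambda^{-\theta}Q)\,Q^2\,dy}{\int h(\lambda^{-\theta}Q)Q^2\,dy}.
\]
The set where $\lambda^{-\theta}Q<u_*$ contributes $o(1)$ to the last quotient, and $\theta(p-1)=a$. Therefore \eqref{A:h} gives
\begin{equation}\label{I:gamma}
\liminf_{\sigma\to\infty}\gamma\geq1.
\end{equation}
Because $h(\lambda^{-\theta}Q)\geq h(0)$, we also have
\begin{equation}\label{def:c}
c_0:=\theta+\frac{\lambda^{1+a}h(0)}{\eta}\leq\frac12.
\end{equation}
Both $\gamma$ and $c_0$ are bounded together with all their derivatives.

\subsection*{Classes of functions}
Let $V$ stand for an arbitrary finite product, possibly empty, of the vector fields $\p_\sigma$, $y\p_y$ and $\p_y$. For $w\geq0$ we introduce three classes of smooth functions, defined for large $\sigma$:
\begin{itemize}
\item $\cB_w$ consists of the functions of $\sigma$ which, with each of their derivatives, are $O(\eta\lambda^w)$;
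\item $\cF_w$ consists of the functions $F(y,\sigma)$ such that $\|VF\|_{L^1}=O(\eta\lambda^w)$ for every $V$;
\item $\cG_w$ consists of the functions $g(y,\sigma)$ such that $\eta g\in\cF_w$ and $\p_yg\in\cF_w$.
\end{itemize}
A shelf of height $\eta$ and length $1/\eta$ is a typical member of $\cG_0$. If $g\in\cG_w$ then
\begin{equation}\label{I:G}
\|Vg\|_{L^1}=O(\lambda^w),\qquad \|Vg\|_{L^\infty}\leq\|\p_yVg\|_{L^1}=O(\eta\lambda^w).
\end{equation}
It follows from this, \eqref{I:eta} and Lemma~\ref{lem:Q}(a) that
\begin{equation}\label{I:algebra}
\cF_w\subset\cG_w,\qquad Q\,\cG_w\subset\cF_w,\qquad \cG_0\,\cG_w\subset\cG_{w+1}.
\end{equation}

The friction is estimated as follows. Let $\phi(u)$ be one of $h(u)$, $f'(u)$ and $(f'(u)-f'(0))/u$, so that $|\phi^{(j)}(u)|\leq C_ju^{-j}h(u)$ for $u\geq u_*$. Let $R\in\cG_0$ and $U=\lambda^{-\theta}(Q+R)$. Since $\lambda^{-\theta}\eta\to0$, Lemma~\ref{lem:Q}(a) and \eqref{I:G} give $-1\leq U\leq C\lambda^{-\theta}$ and $|VU|\leq C_V\la U\ra$ for large $\sigma$. By the chain rule,
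\begin{equation}\label{I:compose}
\lambda^{1+a}|V\p_z^j\phi(U+z)|\leq C_{V,j}\,\eta\qquad\text{for $|z|\leq1$ and $j\geq0$}.
\end{equation}
In particular, $\cE(\eta,0)\in\cF_0$.

\begin{lemma}\label{lem:operators}
\textup{(a)} $K$ and $L$ map $\cF_w$ into itself, and $\eta L$ maps $\cG_w$ into $\cF_{w+\delta}$.

\textup{(b)} If $F\in\cF_w$ and $\la F,Q'\ra=0$, then $\cL g=F$ has a solution $g\in\cF_w$.
\end{lemma}

We postpone the proof to Appendix~\ref{app:lemmas}. The next lemma produces the shelf.

\begin{lemma}\label{lem:transport}
Let $c(\sigma)$ be bounded together with all its derivatives, and let $\limsup_{\sigma\to\infty}c<1$. For every $F\in\cF_w$, the equation
\begin{equation}\label{E:transport}
\eta(\cD+c)g-\p_yg=F
\end{equation}
has a solution $g\in\cG_w$.
\end{lemma}

\begin{proof}
Let $[F]_j$ be the supremum of $\|VF\|_{L^1}/(\eta\lambda^w)$ over $\sigma$ and over the products $V$ of at most $j$ fields. Suppose first that $F$ vanishes for large $\sigma$. By the method of characteristics, \eqref{E:transport} has a unique smooth solution which vanishes for large $\sigma$. We call it $g=S_cF$. The equation reads
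\[
\p_\sigma g+(y-\eta^{-1})\p_yg+cg=\eta^{-1}F,
\]
and its velocity field has divergence one. Hence
\begin{equation}\label{I:L1}
\|g(\sigma)\|_{L^1}\leq\int_\sigma^\infty\exp\Big(-\int_\sigma^{\sigma'}(1-c)\Big)\frac{\|F(\sigma')\|_{L^1}}{\eta(\sigma')}\,d\sigma'\leq C\lambda^w[F]_0.
\end{equation}

We claim that, for every $j$ and every $c$ as in the statement,
\begin{equation}\label{claim:S}
[\eta S_cF]_j\leq C_{j,c}[F]_j.
\end{equation}
For $j=0$ this is \eqref{I:L1}. Apply $\cD+c+1$ to \eqref{E:transport}, and use
\[
(\cD+c+1)\p_y=\p_y(\cD+c),\qquad (\cD+c+1)\eta=\eta(\cD+c+1-\gamma).
\]
By uniqueness,
\begin{equation}\label{e:Dg}
(\cD+c)g=S_{c+1-\gamma}\big((\cD+c+1)F\big).
\end{equation}
The point is that $c+1-\gamma$ again satisfies the hypotheses of the lemma, thanks to \eqref{I:gamma}. The equation itself, and the result of applying $y\p_y$ to it, give
\begin{equation}\label{e:dg}
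\p_yg=\eta(\cD+c)g-F,\qquad y\p_yg=S_c(y\p_yF-\p_yg).
\end{equation}
Assume \eqref{claim:S} for some $j$. Then \eqref{e:Dg} and \eqref{e:dg} bound $[\eta\cD g]_j$, $[\p_yg]_j$ and $[\eta y\p_yg]_j$, in this order, by $C[F]_{j+1}$. Since $\p_\sigma=\cD-y\p_y$, we obtain \eqref{claim:S} for $j+1$. This proves the claim, and also that $[\p_yg]_j\leq C[F]_{j+1}$ for every $j$.

For general $F$, cut $F$ off smoothly between $\sigma=n$ and $\sigma=n+1$, and let $n\to\infty$. The solutions converge by \eqref{I:L1}. The bounds are uniform in $n$, and they pass to the limit.
\end{proof}

\subsection*{The approximate solution}
Let
\[
\cP g=\eta(\cD+c_0)g-\p_y\cL g.
\]
By \eqref{I:algebra} and Lemma~\ref{lem:operators}(a), $\cP$ maps $\cG_w$ into $\cF_w$.

\begin{lemma}\label{lem:step}
If $F\in\cF_w$ and $\la F,Q\ra\in\cB_{w+\delta}$, then $F+\cP g\in\cF_{w+\delta}$ for some $g\in\cG_w$.
\end{lemma}

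\begin{proof}
By Lemma~\ref{lem:transport} and \eqref{def:c}, there is $g_1\in\cG_w$ such that
\[
\p_yg_1=\eta g_0+KF,\qquad\text{where } g_0=(\cD+c_0)g_1\in\cG_w.
\]
Then $(L+1)\p_yg_1=\eta(L+1)g_0+F$, whence
\[
F+\cP g_1=-\eta Lg_0+\p_y(Wg_1).
\]
Since $WQ'=(L+1)Q'$, moreover,
\[
\la Wg_1,Q'\ra=-\la(L+1)\p_yg_1,Q\ra=-\la F,Q\ra-\frac{\eta}{p}\la g_0,Q^p\ra.
\]
By \eqref{I:G}, therefore, $\kappa:=\la Wg_1,Q'\ra/\|Q'\|_{L^2}^2$ belongs to $\cB_{w+\delta}$. Lemma~\ref{lem:operators}(b) provides $g_2\in\cF_w$ with $\cL g_2=Wg_1-\kappa Q'$. We conclude that
\[
F+\cP(g_1+g_2)=-\eta Lg_0+\eta(\cD+c_0)g_2+\kappa Q''.
\]
Each term on the right lies in $\cF_{w+\delta}$, the first by Lemma~\ref{lem:operators}(a) and the second by \eqref{I:eta}.
\end{proof}

\begin{lemma}\label{lem:approx}
There exist $b\in\eta+\cB_\delta$ and $R\in\cG_0$ such that $\cE(b,R)\in\cF_w$ for every $w$.
\end{lemma}

\begin{proof}
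Let $b\in\eta+\cB_\delta$, $R\in\cG_0$ and $v=Q+R$. We claim that, for $\tilde b\in\cB_w\cap\cB_\delta$ and $g\in\cG_w$,
\begin{equation}\label{claim:diff}
\cE(b+\tilde b,R+g)-\cE(b,R)-\tilde b(\cD+\theta)v-\cP g\in\cF_{w+\delta}.
\end{equation}
Indeed, the expression equals
\[
(b+\tilde b-\eta)(\cD+\theta)g+\p_y(\Pi g)+\big(G(v+g)-G(v)-\lambda^{1+a}h(0)g\big),
\]
where $\Pi=\int_0^1(v+\tau g)^{p-1}d\tau-W$. The first term lies in $\cF_{w+\delta}$ by \eqref{I:G}. The second lies in $\cF_{w+1}$ by \eqref{I:algebra}, since $\Pi\in\cG_0$. With $\phi(u)=(f'(u)-f'(0))/u$, the third is
\[
\lambda^{-\theta}\int_0^1g\,(v+\tau g)\,\lambda^{1+a}\phi\big(\lambda^{-\theta}(v+\tau g)\big)\,d\tau.
\]
We estimate $g$ in $L^\infty$, $v+\tau g$ in $L^1$, and the last factor by \eqref{I:compose}, and likewise after applying any $V$. The result is $O(\lambda^{-\theta}\eta^2\lambda^w)$, so that the third term lies in $\cF_{w+1-\theta}$. Since $1-\theta>\delta$, the claim follows.

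We start from $(b,R)=(\eta,0)$ and $w=0$. Whenever $\cE(b,R)\in\cF_w$, put
\[
\tilde b=-\frac{\la\cE(b,R),Q\ra}{\la(\cD+\theta)v,Q\ra}.
\]
The denominator differs from $(\theta-\frac12)\|Q\|_{L^2}^2$ by an element of $\cB_0$, so that $\tilde b\in\cB_w$. At the first step, $\tilde b=0$ by \eqref{def:eta}. Apply Lemma~\ref{lem:step} to $F=\cE(b,R)+\tilde b(\cD+\theta)v$, which lies in $\cF_w$ and is orthogonal to $Q$. By \eqref{claim:diff}, $\cE(b+\tilde b,R+g)\in\cF_{w+\delta}$.

In this way we obtain corrections $b^{(j)}\in\cB_{j\delta}$ and $g^{(j)}\in\cG_{j\delta}$ for $j=0,1,\dots$, the first $J$ of which leave an error in $\cF_{J\delta}$. We sum them by Borel's method. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put
\[
b=\eta+\sum_{j\geq1}\chi(\sigma-\sigma_j)b^{(j)},\qquad R=g^{(0)}+\sum_{j\geq1}\chi(\sigma-\sigma_j)g^{(j)}.
\]
We let $\sigma_j\to\infty$ so fast that the $j$-th terms have seminorms of order at most $j$ smaller than $2^{-j}$ in $\cB_{(j-1)\delta}$ and $\cG_{(j-1)\delta}$. Then $(b,R)$ differs from the $J$-th approximation by an element of $\cB_{J\delta}\times\cG_{J\delta}$. By \eqref{claim:diff}, $\cE(b,R)\in\cF_{J\delta}$ for every $J$.
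\end{proof}

From now on $b$, $R$, $v=Q+R$ and $\cE=\cE(b,R)$ are those of Lemma~\ref{lem:approx}. We write $O(\lambda^\infty)$ for a quantity which is $O(\lambda^j)$ for every $j$. By the Sobolev inequality, $\|\cE\|_{H^k}=O(\lambda^\infty)$ for every $k$. We may therefore choose a continuous and nondecreasing function $N(\sigma)\to\infty$ such that, for $\sigma\geq\sigma_*$,
\[
1\leq N(\sigma)\leq\min\Big(\sigma,\ \inf_{\sigma'\geq\sigma}\frac{1}{\sigma'}\log\frac{\eta(\sigma')}{\|\cE(\sigma')\|_{H^1}}\Big).
\]
The weight $\omega(\sigma)=\exp(-\int_{\sigma_*}^\sigma N)$ then satisfies
\begin{equation}\label{I:omega}
\omega=O(\lambda^\infty),\qquad \|\cE\|_{H^1}\leq\eta\omega,\qquad \int_\sigma^\infty\omega^j\,d\sigma'\leq\frac{\omega^j(\sigma)}{N(\sigma)}\quad\text{for $j=1,2$}.
\end{equation}

\subsection*{The remainder}
We write a solution of \eqref{E:main} as
\begin{equation}\label{def:eps}
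u(x,t(\sigma))=\lambda^{-\theta}(v+\epsilon)\Big(\frac{x-X-Z}{\lambda},\sigma\Big),
\end{equation}
and we put $d/ds=b\,d/d\sigma$. The shift $Z(\sigma)$ is defined by the ordinary differential equation
\[
\frac{dZ}{ds}=\lambda\mu,\qquad \mu=\frac{\la\epsilon,\cL Q''\ra}{\|Q'\|_{L^2}^2},
\]
whose right side is, for given $u$, a smooth and bounded function of $Z$. Then
\begin{equation}\label{e:eps}
\p_s\epsilon=\p_y\cL\epsilon-\p_y(\rho\epsilon)-b(\theta+y\p_y)\epsilon+\mu\p_y(v+\epsilon)-\Phi-\cE,
\end{equation}
where
\[
\rho=\int_0^1(v+\tau\epsilon)^{p-1}d\tau-W,\qquad \Phi=G(v+\epsilon)-G(v).
\]
The term $y\p_y\epsilon$ need not be square integrable, but it only records the dilation in \eqref{def:eps}. The identities below are justified by returning to the variable $x$, in which $\epsilon$ is a smooth function of time with values in $H^\infty(\R)$.

Let $\sigma_0$ be large, $n>\sigma_0$ and $\zeta\in[-1,1]$. We solve \eqref{E:main} backward from $\sigma=n$, with
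\[
Z(n)=0,\qquad \epsilon(\cdot,n)=\zeta\omega(n)Y_-.
\]
Thus $\ell_-=\zeta\omega$ and $\ell_+=\la\cL\epsilon,\epsilon\ra=0$ at $\sigma=n$. Suppose that
\begin{equation}\label{I:boot}
|\ell_-|\leq\omega,\qquad \|\epsilon\|_{H^{a/2}}\leq M\omega,\qquad \|\epsilon\|_{H^3}\leq\eta
\end{equation}
on an interval $[\sigma_1,n]\subset[\sigma_0,n]$. We shall show that, if first $M$ and then $\sigma_0$ is large enough,
\begin{gather}
\|\epsilon\|_{H^{a/2}}\leq\tfrac12M\omega,\label{claim:low}\\
\|\epsilon\|_{H^k}\leq C_{k,j}\lambda^j\qquad\text{for all $k\geq3$ and all $j$}\label{claim:high}
\end{gather}
on that interval. No constant will depend on $\sigma_0$, $\sigma_1$, $n$ or $\zeta$.

It follows from \eqref{I:G} and the last bound in \eqref{I:boot} that
\begin{equation}\label{I:coeff}
b+|\mu|+\|\rho\|_{L^\infty}+\|\p_y\rho\|_{H^2}+\|\p_y(R+\epsilon)\|_{H^2}\leq C\eta,\qquad |\mu|\leq C\|\epsilon\|_{L^2}.
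\end{equation}
Moreover, $\Phi=\Gamma(y,\lambda^{-\theta}\epsilon)\epsilon$, where
\[
\Gamma(y,z)=\lambda^{1+a}\int_0^1f'(\lambda^{-\theta}v+\tau z)\,d\tau.
\]
By \eqref{I:compose}, $\Gamma$ and its derivatives are $O(\eta)$ for $|z|\leq1$. Since $\|\lambda^{-\theta}\epsilon\|_{W^{1,\infty}}\leq1$ for large $\sigma_0$, we obtain
\begin{equation}\label{I:Phi}
\|\Phi\|_{H^k}\leq C_k\eta\|\epsilon\|_{H^k}\qquad\text{for $k=a/2$ and for $k=0,1,2,\dots$}.
\end{equation}
For integer $k$ this is Moser's inequality. For $k=a/2$ we use that $W^{1,\infty}$ functions are multipliers of $H^{a/2}$.

We need three commutator estimates, which are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:comm}
Let $J=(1-\p_y^2)^{a/4}$. For real $\phi,\psi\in H^\infty(\R)$,
\begin{gather}
|\la\phi\psi,L\psi'\ra|\leq C\|\phi'\|_{H^2}\|\psi\|_{H^{a/2}}^2,\label{I:comm1}\\
\Big|2\la W\psi,L\psi'\ra+(1+a)\int W'(J\psi)^2\,dy\Big|\leq C\|J\psi\|_{L^2}\|\psi\|_{L^2},\label{I:comm2}\\
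\|[J^{-1},\phi]\psi'\|_{L^2}\leq C\|\phi'\|_{H^1}\|\psi\|_{L^2}.\label{I:comm3}
\end{gather}
\end{lemma}

\subsection*{Proof of \eqref{claim:low}}
We pair \eqref{e:eps} with $\cL\epsilon$. The terms $\p_y\cL\epsilon$ and $\mu Q'$ contribute nothing. The term $\p_y(\rho\epsilon)$ contributes $O(\eta\|\epsilon\|_{H^{a/2}}^2)$, by \eqref{I:comm1}, \eqref{I:coeff} and an integration by parts. So do $\mu\p_y(R+\epsilon)$ and $\Phi$, by \eqref{I:coeff} and \eqref{I:Phi}. So does the dilation, because
\[
2\la\cL\epsilon,y\p_y\epsilon\ra=(a-1)\la L\epsilon,\epsilon\ra-\|\epsilon\|_{L^2}^2+\int(yW)'\epsilon^2\,dy.
\]
Together with \eqref{I:omega} and \eqref{I:boot}, this gives, for $M\geq1$,
\begin{equation}\label{I:dW}
\Big|\frac{d}{ds}\la\cL\epsilon,\epsilon\ra\Big|\leq CM^2\eta\omega^2.
\end{equation}

Next we pair \eqref{e:eps} with $Q'$ and with $\cL Y_\mp$. In the former case, $\mu\|Q'\|_{L^2}^2$ cancels $\la\p_y\cL\epsilon,Q'\ra$ by the choice of $\mu$. In the latter, $\la Q',\cL Y_\mp\ra=0$ and $\la\p_y\cL\epsilon,\cL Y_\mp\ra=\pm e_0\ell_\pm$. The dilation may be moved onto the test function, since $yQ''$ and $y\p_y\cL Y_\mp$ belong to $L^2$. Hence
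\begin{equation}\label{I:dl}
\Big|\frac{d\ell_0}{ds}\Big|+\Big|\frac{d\ell_\pm}{ds}\mp e_0\ell_\pm\Big|\leq CM\eta\omega.
\end{equation}

We integrate \eqref{I:dW} and \eqref{I:dl} backward from $\sigma=n$, using $\eta\,ds\leq C\,d\sigma$ and \eqref{I:omega}. The term $e_0\ell_+$ has the favorable sign. We find that
\[
|\la\cL\epsilon,\epsilon\ra|\leq\frac{CM^2}{N}\omega^2,\qquad |\ell_0|\leq C\Big(1+\frac MN\Big)\omega,\qquad |\ell_+|\leq\frac{CM}{N}\omega.
\]
Since $|\ell_-|\leq\omega$, it follows from \eqref{I:coercive} that
\[
\|\epsilon\|_{H^{a/2}}^2\leq C_*\Big(1+\frac{M^2}{N(\sigma_0)}\Big)\omega^2,
\]
where $C_*\geq1$ is independent of $M$. Taking $M^2=8C_*$ and $N(\sigma_0)\geq M^2$ proves \eqref{claim:low}.

\subsection*{Proof of \eqref{claim:high}}
Let $k\geq3$ be an integer, $\varphi=\p_y^k\epsilon$ and $\psi=J^{-1}\varphi$. Differentiating \eqref{e:eps}, we obtain
\[
\p_s\varphi=\big(L+1+\mu-(v+\epsilon)^{p-1}-by\big)\p_y\varphi-(k+1)W'\varphi+\mathcal R,
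\]
where
\[
\|\mathcal R\|_{L^2}\leq C_k\big(\eta\|\epsilon\|_{H^k}+\|\epsilon\|_{H^{k-1}}+\|\cE\|_{H^k}\big).
\]
Here we used \eqref{I:coeff} and \eqref{I:Phi}. We also used the Gagliardo-Nirenberg inequality, which bounds the remaining terms that are nonlinear in $\epsilon$ by $C_k\|\epsilon\|_{W^{1,\infty}}\|\epsilon\|_{H^k}$. Let
\[
\Theta=\|\epsilon\|_{H^k}\big(\eta\|\epsilon\|_{H^k}+\|\epsilon\|_{H^{k-\delta}}+\|\cE\|_{H^k}\big).
\]
An integration by parts gives
\[
\frac{d}{ds}\int\varphi^2\,dy=-(2k+1)\int W'\varphi^2\,dy+O(\Theta).
\]
The integral on the right is not small, and we cancel it. We have
\[
\frac{d}{ds}\int W\psi^2\,dy=2\la W\psi,L\p_y\psi\ra+O\big(\|\psi\|_{L^2}(\|\varphi\|_{L^2}+\|\mathcal R\|_{L^2})\big).
\]
Indeed, we commute $J^{-1}$ through the transport terms, by \eqref{I:comm3} and the $L^2$ boundedness of $[J^{-1},y\p_y]$, and then integrate by parts. Note that $\|\psi\|_{L^2}\leq\|\epsilon\|_{H^{k-\delta}}$. By \eqref{I:comm2}, therefore,
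\[
E_k:=\int\varphi^2\,dy-\frac{2k+1}{1+a}\int W\psi^2\,dy\qquad\text{satisfies}\qquad\Big|\frac{dE_k}{ds}\Big|\leq C_k\Theta.
\]

By interpolation,
\[
\|\epsilon\|_{H^{k-\delta}}\leq\eta\|\epsilon\|_{H^k}+\eta^{-k/\delta}\|\epsilon\|_{L^2},
\]
and the last term is $O(\lambda^\infty)$ by \eqref{I:eta}, \eqref{I:omega} and \eqref{I:boot}. Hence
\[
\Big|\frac{dE_k}{d\sigma}\Big|\leq C_k\|\epsilon\|_{H^k}^2+O(\lambda^\infty).
\]
Interpolation also gives $\|\epsilon\|_{H^k}^2\leq C_kE_k+O(\lambda^\infty)$, and $E_k=O(\lambda^\infty)$ at $\sigma=n$. Consequently
\[
\|\epsilon(\sigma)\|_{H^k}^2\leq C_k\int_\sigma^n\|\epsilon\|_{H^k}^2\,d\sigma'+C_{k,j}e^{-2j\sigma}
\]
for every $j$. For $2j>C_k$, Gronwall's inequality proves \eqref{claim:high}.

\subsection*{Completion of the proof}
By \eqref{claim:high} and \eqref{I:eta}, we may fix $\sigma_0$ so large that \eqref{I:boot} implies $\|\epsilon\|_{H^3}\leq\eta/2$. We may also assume that \eqref{I:boot} holds at $\sigma=n$. By continuity, the solution exists and satisfies \eqref{I:boot} as $\sigma$ decreases from $n$ to $\sigma_0$, for as long as $|\ell_-|\leq\omega$.

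At a point where $|\ell_-|=\omega$, it follows from \eqref{I:dl} that
\[
\frac{d}{ds}\Big(\frac{\ell_-}{\omega}\Big)^2=-2e_0+2Nb+O(M\eta)<0,
\]
provided that $\sigma_0$ is large, since $Nb\leq C\sigma e^{-\sigma}$. Let $I_\pm$ be the set of $\zeta\in[-1,1]$ for which $|\ell_-|=\omega$ occurs in $(\sigma_0,n]$, with $\ell_-=\pm\omega$ at the largest such $\sigma$. These sets are disjoint, and $\pm1\in I_\pm$. They are relatively open, because the crossing is transversal and the solution depends continuously on $\zeta$. Since $[-1,1]$ is connected, some $\zeta$ belongs to neither. The corresponding solution $u_n$ satisfies \eqref{claim:high} on all of $[\sigma_0,n]$.

Normalize $t(\sigma_0)=0$ in \eqref{def:tX}, and let $T=\lim_{\sigma\to\infty}t(\sigma)$. Since $|Z|\leq\int_\sigma^n\lambda|\mu|b^{-1}d\sigma'=O(\lambda^\infty)$, we have
\begin{equation}\label{I:final}
\Big\|u_n(\cdot,t(\sigma))-\lambda^{-\theta}v\Big(\frac{\cdot-X}{\lambda},\sigma\Big)\Big\|_{H^k}\leq C_{k,j}\lambda^j\qquad\text{for $\sigma_0\leq\sigma\leq n$}.
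\end{equation}
In particular, $u_n$ and $\p_tu_n$ are bounded in every $H^k$ on compact subintervals of $[0,T)$. A subsequence converges, for each $t$, weakly in $H^k(\R)$ and strongly in $H^k_{\rm loc}(\R)$. The limit $u$ solves \eqref{E:main}, belongs to $C^\infty([0,T);H^\infty(\R))$ by the equation, and satisfies \eqref{I:final} for all $\sigma\geq\sigma_0$.

Put $A=\lambda^{-\theta}$. Since $\|R\|_{H^k}^2=O(\eta)$ by \eqref{I:G}, we obtain \eqref{E:profile}. The limits of the three norms follow by scaling, because $1-a-2\theta<0<1-2\theta$ by \eqref{A:range}. By \eqref{def:tX} and \eqref{I:eta}, $dX/d\sigma$ is bounded below, so that $X\to\infty$. Lastly,
\[
\frac{dA}{dt}=\theta Ab\lambda^{-1-a}=(1+O(\lambda^\delta))\,\theta A\eta\lambda^{-1-a},
\]
which is \eqref{E:rate}. The right side is comparable to $Ah(A)$, so that $T<\infty$ if and only if \eqref{E:osgood} holds. \qed

\section{Proof of Theorem~\ref{thm:turning}}

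Now $p=2$ and $\theta=a$. For $t<0$, $u$ solves \eqref{E:turning} if and only if $\tilde u=|t|^mu$ solves
\[
\p_t\tilde u-L\p_x\tilde u+\tilde u\p_x\tilde u+\frac{m}{|t|}\tilde u=0.
\]
The friction is linear, but it depends on time. We therefore correct the relation between $t$ and $\sigma$, rather than $b$. Let
\[
\beta=\frac{1}{m}\Big(\frac12-\theta\Big),\qquad \eta=\frac1\beta\lambda^{1+a-\beta},\qquad t=-\lambda^\beta e^{r(\sigma)},
\]
where $r$ is to be found, with $\eta r\in\cB_\delta$. Note that $0<\beta<1/6<a$. Hence \eqref{I:eta} and \eqref{I:gamma} hold, with $\gamma=1+a-\beta$. The formulas \eqref{def:tX} and \eqref{def:error} hold with
\[
b=\frac{\eta e^{-r}}{1-r'/\beta},\qquad G(v)=\Big(\frac12-\theta\Big)\eta e^{-r}v.
\]
We denote the error by $\cE(r,R)$, and we take $c_0=1/2$. Lemmas \ref{lem:operators}, \ref{lem:transport} and \ref{lem:step} apply without change. Moreover,
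\[
\cE(0,0)=\eta(\cD+\tfrac12)Q
\]
lies in $\cF_0$ and is orthogonal to $Q$.

Let $\eta\tilde r\in\cB_w\cap\cB_\delta$ and $g\in\cG_w$. Replacing $r$ by $r+\tilde r$ changes $b$ by $\eta(\tilde r'/\beta-\tilde r)$, and $\eta e^{-r}$ by $-\eta\tilde r$, up to elements of $\cB_{w+\delta}$. In place of \eqref{claim:diff}, therefore,
\[
\cE(r+\tilde r,R+g)-\cE(r,R)-H-\cP g\in\cF_{w+\delta},
\]
where
\[
H=\frac{\eta\tilde r'}{\beta}(\cD+\theta)v-\eta\tilde r\Big(\cD+\frac12\Big)v\in\cF_w.
\]
By \eqref{I:G}, $\la H,Q\ra+m\|Q\|_{L^2}^2\eta\tilde r'\in\cB_{w+1}$. If $\cE(r,R)\in\cF_w$, we choose
\[
\tilde r=-\frac{1}{m\|Q\|_{L^2}^2}\int_\sigma^\infty\frac{\la\cE(r,R),Q\ra}{\eta}\,d\sigma'.
\]
This vanishes at the first step. At later steps $w\geq\delta$, the integral converges, and $\eta\tilde r\in\cB_w$. Lemma~\ref{lem:step} applies to $F=\cE(r,R)+H$ and improves the error to $\cF_{w+\delta}$. Summing as in Lemma~\ref{lem:approx}, we obtain $r$ and $R$, with $\eta r\in\cB_\delta$ and $R\in\cG_0$, whose error lies in every $\cF_w$.

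In the construction of the exact solution, the friction enters only through \eqref{I:Phi}. This is now obvious, since $\Phi=(\frac12-\theta)\eta e^{-r}\epsilon$. We obtain a solution $\tilde u$ on $[t(\sigma_0),0)$ which satisfies \eqref{I:final}. Since $|t|^{-m}\lambda^{-\theta}=e^{-mr}\lambda^{-1/2}$, $r\to0$, and $1/\beta=2m/(3-2\alpha)$, the theorem follows. \qed

\appendix

\section{Proofs of the auxiliary lemmas}\label{app:lemmas}

We use the identities
\begin{equation}\label{e:commute}
[y\p_y,L]=-aL,\qquad [y\p_y,K]=a(K-K^2).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
(a) The operator $K$ preserves the space of functions which are $O(\la y\ra^{-1-a})$, and $Q=K(Q^p/p)$. By \eqref{e:commute}, it suffices to bound $(y\p_y)^j\p_y^k(Q^p)$ by $C\la y\ra^{-1-a}$, which we do by induction.

For $j=0$ and $k\geq1$, every term in the Leibniz formula contains a factor with fewer than $k$ derivatives, and the other factors are bounded. For $j\geq1$, the only terms not covered by the case of smaller $j$ contain a factor
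\[
(y\p_y)^j\p_y^{k'}Q=y\,(y\p_y+1)^{j-1}\p_y^{k'+1}Q.
\]
We move the first $y$ onto another factor, which then remains bounded.

(b) The argument is the classical variational one; compare \cite{Grillakis,DM}. Since $\cL Q=-(1-1/p)Q^p$, the negative eigenfunction of $\cL$ is even. Hence $\cL$ is positive definite on the odd functions orthogonal to $Q'$, and there $\la\cL^{-1}\phi,\phi\ra$ is comparable to $\|\phi\|_{H^{-a/2}}^2$. Consider
\[
\inf\big\{\la\cL\phi',\phi'\ra:\ \phi\in H^{1+a/2}\text{ is odd},\ \la\phi,Q'\ra=0,\ \la\cL^{-1}\phi,\phi\ra=1\big\}.
\]
By interpolation, the infimum is finite and minimizing sequences are bounded in $H^{1+a/2}$.

We show that it is negative. Let $P=\theta Q+yQ'$. Then $\cL P=-aQ$ by scaling, and $\la P,Q\ra=-(\frac12-\theta)\|Q\|_{L^2}^2$. The even function $\chi=Q+P/(\frac12-\theta)$ is orthogonal to $Q$, and
\[
\la\cL\chi,\chi\ra=\la\cL Q,Q\ra-\frac{a}{\frac12-\theta}\|Q\|_{L^2}^2<0.
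\]
Choose odd Schwartz functions $\phi_n$ with $\phi_n'\to\chi$ in $H^{a/2}$. Then $\la\phi_n,Q'\ra=-\la\phi_n',Q\ra\to0$, so that we may subtract small multiples of $Q'$ to meet the orthogonality condition. Thus the infimum is a negative number $-e_0^2$.

The term $\int W(\phi')^2dy$ is weakly continuous. A weak limit $\phi$ of a minimizing sequence therefore has $\la\cL\phi',\phi'\ra\leq-e_0^2$ and $0<\la\cL^{-1}\phi,\phi\ra\leq1$, and it is a minimizer. It satisfies
\[
\p_y\cL\phi'=e_0^2\cL^{-1}\phi+\kappa Q'
\]
for some $\kappa\in\R$. The odd function $\psi=e_0^{-1}\p_y\cL\phi'$ has $\cL\psi=e_0\phi$ and $\la\cL\psi,\psi\ra=e_0^2$. Hence
\[
Y_+=\psi+\phi',\qquad Y_-=\frac{\psi-\phi'}{2e_0^2}
\]
satisfy the stated identities. Moreover,
\[
\widehat{Y_\pm}(\xi)=\frac{i\xi}{i\xi(1+|\xi|^a)\mp e_0}\,\widehat{WY_\pm}(\xi).
\]
The multiplier is $O(\la\xi\ra^{-a})$, so that $Y_\pm\in H^\infty$ by iteration. It is also Lipschitz, and $yW$ is bounded, so that $yY_\pm\in L^2$.

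If \eqref{I:coercive} fails, there is a sequence with $\la(L+1)\epsilon_n,\epsilon_n\ra=1$, along which $\ell_0,\ell_\pm\to0$ and $\limsup\la\cL\epsilon_n,\epsilon_n\ra\leq0$. A weak limit $\epsilon$ has $\int W\epsilon^2dy\geq1$, $\la\cL\epsilon,\epsilon\ra\leq0$ and $\ell_0=\ell_\pm=0$. Then $\phi'$, $Q'$ and $\epsilon$ are linearly independent and mutually orthogonal for the quadratic form of $\cL$, which is nonpositive on their span. This is impossible, since $\cL$ has only two nonpositive eigenvalues.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:operators}]
(a) The operator $K$ is bounded on $L^1$. The formula
\[
L\phi(y)=C_a\int\frac{2\phi(y)-\phi(y+z)-\phi(y-z)}{|z|^{1+a}}\,dz
\]
gives $\|L\phi\|_{L^1}\leq C\|\phi\|_{L^1}^{1-a/2}\|\phi''\|_{L^1}^{a/2}$. By \eqref{e:commute}, both operators preserve $\cF_w$. If $g\in\cG_w$, then $\|LVg\|_{L^1}=O(\eta^{a/2}\lambda^w)$ by \eqref{I:G}, and $\eta^{a/2}\leq C\lambda^\delta$.

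(b) Let $g$ be the solution orthogonal to $Q'$. By the Sobolev inequality, $\|\p_\sigma^iF\|_{H^k}=O(\eta\lambda^w)$ for all $i$ and $k$. The same holds for $g$: first for $k=0$, and then for all $k$ because
\[
g=K(F+Wg).
\]
By the Cauchy-Schwarz inequality, $\p_y^k\p_\sigma^i(Wg)$ is $O(\eta\lambda^w)$ in $L^1$, and hence so is $\p_y^k\p_\sigma^ig$. The bound for $(y\p_y)^j\p_y^k\p_\sigma^ig$ follows by induction on $j$, using \eqref{e:commute}. As in the proof of Lemma~\ref{lem:Q}(a), when all $j$ fields $y\p_y$ fall on $g$ in the product $Wg$, we move one factor $y$ onto $W$ or its derivative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
We have $2\la\phi\psi,L\psi'\ra=\la[\phi,L\p_y]\psi,\psi\ra$. On the Fourier side, the kernel of $J^{-1}[\phi,L\p_y]J^{-1}$ is that of multiplication by $-\phi'$, times
\[
q(\xi,\xi')=\frac{\xi|\xi|^a-\xi'|\xi'|^a}{\xi-\xi'}\la\xi\ra^{-a/2}\la\xi'\ra^{-a/2}.
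\]
By the mean value theorem,
\[
|q|\leq C\la\xi-\xi'\ra,\qquad |q-(1+a)|\leq C\la\xi-\xi'\ra^2\la\xi\ra^{-1}.
\]
For the second bound, note that it follows from the first unless $|\xi|\geq2$ and $|\xi-\xi'|\leq|\xi|/2$. Young's inequality now gives \eqref{I:comm1} and \eqref{I:comm2}. In the same way, \eqref{I:comm3} follows from $|\la\xi\ra^{-a/2}-\la\xi'\ra^{-a/2}|\,|\xi'|\leq C|\xi-\xi'|$.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}

Here $1/2<a<2$, and $f(u)=h(u)u$ is odd and nondecreasing. With $E$ as in \eqref{def:E},
\[
\frac{d}{dt}\|u\|_{L^2}^2=-2\int uf(u)\,dx,\qquad \frac{d}{dt}E(u)=-\la Lu,f(u)\ra+\frac12\int u^2f(u)\,dx.
\]
In particular, $\|u\|_{L^2}$ is bounded and $\int uf(u)\,dx$ is integrable over $[0,T)$.

Let $\Psi(u)=\int_0^u\sqrt{f'}$. By the Cauchy-Schwarz inequality,
\[
(\Psi(u)-\Psi(v))^2\leq(u-v)(f(u)-f(v)).
\]
Hence $\Psi(u)^2\leq uf(u)$, and the integral formula for $L$ gives the Stroock-Varopoulos inequality $\la Lu,f(u)\ra\geq\|L^{1/2}\Psi(u)\|_{L^2}^2$. On the other hand, $f'\geq h$, so that $uf(u)\leq C\Psi(u)^2$ for $|u|\geq2u_*$ by \eqref{A:h}. Therefore
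\begin{align*}
\int u^2|f(u)|\,dx&\leq C\|u\|_{L^2}\|\Psi(u)\|_{L^4}^2+C\int uf(u)\,dx\\
&\leq\|L^{1/2}\Psi(u)\|_{L^2}^2+C\int uf(u)\,dx.
\end{align*}
The second line uses $H^{1/4}\subset L^4$ and $a/2>1/4$, and its constant depends on the initial mass. It follows that $E(u)$ is bounded above on $[0,T)$. The Gagliardo-Nirenberg inequality gives $\int|u|^3dx\leq C\|L^{1/2}u\|_{L^2}^{1/a}$, and $1/a<2$. Hence $\|L^{1/2}u\|_{L^2}$ is bounded. \qed

\end{document}
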